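\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
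\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Quadratic DT invariants via rotations]{Quadratic Donaldson-Thomas invariants for $(\P^1)^3$ via rotations of the real locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the action of the compact torus $\SO(2)^3$ on real points, we give a short proof of the theorem of Levine and Viergever that the quadratic Donaldson-Thomas invariants of $(\P^1)^3$ have generating series $M(q^2)^{-8}$. We show directly that the square of this series is the classical degree zero series evaluated at $-q^2$. This comparison needs neither equivariant Witt cohomology nor the vertex calculus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hilbert scheme of $n$ points on a smooth projective complex threefold $X$ carries a virtual fundamental class of dimension zero \cite{Thomas}, whose degree is the Donaldson-Thomas invariant $I_n$. For toric $X$, Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOPI,MNOPII} showed that
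\begin{equation}\label{eqn:MNOP}\tag{I.1}
\sum_{n\ge0}I_nq^n=M(-q)^{\deg c_3(T_X\otimes K_X)},\qquad M(q)=\prod_{n\ge1}(1-q^n)^{-n}.
\end{equation}
Li \cite{Li} and Levine-Pandharipande \cite{LP} later removed the toric hypothesis.

For a spin threefold over a field $k$, Levine's motivic virtual fundamental classes \cite{LevineISNC} and his orientations of the Hilbert schemes \cite{LevineOST} give invariants $\tilde I_n$ in the Witt ring $W(k)$. Viergever \cite{Viergever} computed the first of these for $\P^3$. Levine and Viergever then determined the whole series for $(\P^1)^3$, and our purpose is to give a simpler proof of their result.

\begin{introtheorem}[{\cite[Theorem 1]{LV}}]\label{thm:Main}
Over any perfect field $k$ of characteristic different from $2$, the quadratic Donaldson-Thomas invariants of $(\P^1)^3$ satisfy
\[
\sum_{n\ge0}\tilde I_nq^n=M(q^2)^{-8}\quad\text{in }(W(k)\otimes\Q)[[q]].
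\]
\end{introtheorem}

We deduce this from the following comparison, which we prove without evaluating either side.

\begin{introtheorem}\label{thm:Square}
For $(\P^1)^3$ over $\R$, we have
\[
\Big(\sum_{n\ge0}\tilde I_nq^n\Big)^2=\sum_{n\ge0}I_n\cdot(-q^2)^n\quad\text{in }\Z[[q]].
\]
\end{introtheorem}

The proof in \cite{LV} uses the normalizer $N$ of the split torus of $\SL_2$, acting with weights chosen according to $n$. It requires the Witt cohomology of $BN$, the Euler classes of $N$-representations, virtual localization in Witt cohomology \cite{LevineVL}, and a comparison through $\SL_2^3$ to recover the non-equivariant invariants. The local terms are then found from a trace formula, an analysis of the weights modulo $4$, and the closed formula for the equivariant vertex measure.

We let $\SO(2)^3$ rotate the three factors instead. This single action has isolated fixed points for all $n$, and it acts on the real locus, where ordinary cohomology is available. The localization formula that we need follows by restricting a Thom class to a linear subspace (\S\ref{sec:Loc}). A real fixed subscheme is a union $Y\amalg\bar Y$, and its contribution is the classical contribution of $Y$, up to a sign. We find the sign by letting pairs of real points collide and become conjugate (\S\ref{sec:Pairs}). As $Y$ lives on four of the eight complex fixed points, we obtain a square root of the classical series (\S\ref{sec:Proof}).

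Besides the construction of the invariants, recalled in \S\ref{sec:Recall}, the proof of Theorem~\ref{thm:Square} quotes only the formal properties of real realization and the classical localization formula of Graber-Pandharipande \cite{GP}. To pass to Theorem~\ref{thm:Main} we use \eqref{eqn:MNOP} for the one variety $(\P^1_\C)^3$; this is a consequence of the vertex formula quoted in \cite{LV}.

The pairing of the fixed points, and the appearance of a sign governed by Serre duality, are already present in \cite{LV}. The relation between $N$ and the circle is explained by Mantovani, Matszangosz and Wendt \cite{MMW}, who identify the real realization of $BN$ with $BS^1\amalg BC_4$. Circle actions were used to compare real and complex counts by Feh\'er and Matszangosz \cite{FM}. Our localization argument combines the idea in \cite{GP} of working in a smooth ambient space with the classical computation of the degree of an equivariant map of spheres by Euler classes (see \cite{tD}).
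\\[5pt]
{\bf Notation}. We identify $W(\R)$ with $\Z$ by the signature. Cohomology of spaces has rational coefficients. We write $\theta_V$ for the Thom class of an oriented real vector bundle or vector space $V$; over a compact base, this class has compact support.

\section{Quadratic Donaldson-Thomas invariants over $\R$}\label{sec:Recall}

\subsection{Orientations}\label{subsec:Or}
Let $H$ be a projective $\R$-scheme with a perfect obstruction theory $\phi:E\to\L_H$ of virtual rank zero and an orientation $\rho:\det E\xrightarrow{\sim}L^{\otimes2}$. Levine's class $[H]^\vir$, taken in the Borel-Moore homology of the Witt spectrum $\EM(\sW)$, then has a degree
\[
\deg^\rho[H]^\vir\in W(\R)=\Z.
\]

For a point $p$ of $H$, let $T_p$ and $\Ob_p$ be the cohomology groups of the fiber $E^\vee_p$ in degrees $0$ and $1$. They have the same dimension, and $T_p$ is the Zariski tangent space. Write $E_p^\vee$ as $[T_p\oplus B\to\Ob_p\oplus B]$, with differential $0\oplus\mathrm{id}_B$. An isomorphism $f:T_p\to\Ob_p$ gives a generator $\det(f\oplus\mathrm{id}_B)$ of $\det E_p$.

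\begin{defn}
For $p\in H(\R)$, we put $\sgn f=1$ if $\rho$ sends this generator to the square of a vector in the real line $L_p$, and $\sgn f=-1$ otherwise. Orientations of $T_p$ and $\Ob_p$ are \emph{compatible} if they correspond under an isomorphism of sign $1$.
\end{defn}

\subsection{The virtual class and its real realization}
A \emph{chart} will mean an affine open subscheme $U\subset H$, a closed embedding of $U$ in an affine space $A$ with ideal $J$, and a representative
\[
[F\to\Omega_A|_U]\longrightarrow[J/J^2\to\Omega_A|_U]
\]
of $\phi|_U$. Here $F$ is locally free, $F\to J/J^2$ is onto, and the map on $\Omega_A|_U$ is the identity. This is a reduced normalized representative in the language of \cite{LevineISNC}.

Put $d=\dim A$. The bundle $V=\Spec\Sym F$ has rank $d$ and contains the normal cone $C$ of $U$ in $A$ as a closed subscheme. For $p\in U(\R)$ we have an exact sequence
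\begin{equation}\label{eqn:Four}
0\to T_p\to A\xrightarrow{\delta_p}V_p\to\Ob_p\to0.
\end{equation}
The deformation space $D=\Spec\sO_A[t,t^{-1}J]$ has fiber $C$ over $t=0$, with complement $A\times\G_m$. Levine's construction \cite[\S\S4--7]{LevineISNC} gives
\begin{equation}\label{eqn:Def}
[H]^\vir|_U=0_V^![C],\qquad [C]=\partial(\gamma\times[A]).
\end{equation}
Here $\partial$ is the boundary map for $C\subset D$, the Borel-Moore class $\gamma$ on $\G_m$ has residue $1$ at $t=0$, and $0_V^!$ is inverse to pullback along $V\to U$. Indeed, $[H]^\vir$ is defined by this recipe on a Jouanolou cover, the result is independent of all choices, and each step commutes with restriction to open subschemes.

We use real realization in the following form. For quasi-projective $\R$-schemes $Y$ there are exact monoidal functors from $\SH(Y)$ to the derived category of sheaves of $\Q$-vector spaces on $Y(\R)$. They commute with $f^*$, $f_!$ and the localization triangles, and send Thom spectra to shifted orientation sheaves. This is an instance of the universal property of $\SH$ \cite{DG}, together with \cite[\S3]{Ayoub}. Over $\Spec\R$, the spectrum $\EM(\sW)$ goes to $\Q$, and the induced map on $W(\R)$ is the signature \cite{Bachmann}. Thus Borel-Moore classes on $Y$ realize to Borel-Moore classes on $Y(\R)$, compatibly with proper pushforward, smooth pullback, products and boundary maps; see \cite{HWXZ,JX} for versions on the level of cycles. The trivialization of the twist by $\rho$ realizes to the orientation of $\det E$ in which squares are positive, as one sees by trivializing $L$ locally.

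Fix an orientation of $A(\R)$. Since $\det E|_U=\sHom(\det A,\det V)$, we get an orientation of $V(\R)$. Let $D^+$ be the part of $D(\R)$ where $t\ge0$. The connecting map for the closed subset $C(\R)\subset D^+$ gives
\[
\spe:H_c^*(C(\R))\to H_c^{*+1}(A(\R)\times\R_{>0})\cong H_c^*(A(\R)),
\]
with the sign convention that makes $\spe$ the identity when $U=A$.

\begin{lem}\label{lem:Real}
For a chart with $U(\R)=H(\R)$ and $4\mid d$, we have
\[
\spe(\theta_V|_{C(\R)})=\deg^\rho[H]^\vir\cdot\theta_A.
\]
\end{lem}

\begin{proof}
As $U(\R)=H(\R)$, we may compute the degree from the realization of \eqref{eqn:Def}. The map $0_V^!$ realizes to cap product with $\theta_V$, so the degree is the value of the realization of $[C]$ on $\theta_V|_{C(\R)}$. No signs arise from the order of factors, because $4\mid d$.

The class $\gamma$ realizes to $a\gamma_++(1-a)\gamma_-$ for some $a\in\Q$, where $\gamma_\pm$ is the half-line $\pm t>0$, oriented to have residue $1$. The half-line $\gamma_+$ gives the value $\int_{A(\R)}\spe(\theta_V|_{C(\R)})$. So does $\gamma_-$, since the automorphism $t\mapsto-t$ of $D$ exchanges the half-lines and acts on $C\subset V$ by $-1$, which preserves $\theta_V$ for even $d$.
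\end{proof}

\subsection{Hilbert schemes}\label{subsec:Hilb}
From now on, $X=(\P^1_\R)^3$ and $H_n=\Hilb^n(X)$. For a finite subscheme $Z$, let $\sF_Z$ be the traceless part of $R\sHom(\sI_Z,\sI_Z)$. The Donaldson-Thomas obstruction theory $E_n$ on $H_n$ has virtual rank zero, and
\[
(E_n^\vee)_Z=R\Gamma(X,\sF_Z)[1],
\]
with the same formula in families. It is equivariant for linearized group actions on $X$; see \cite{Thomas,BF} and \cite[Theorem 6.4]{LevineOST}. The complex $\sF_Z$ is acyclic away from $Z$, and $\sI_{Y\amalg Y'}=\sI_Y$ near $Y$. Hence, canonically and in families,
\begin{equation}\label{eqn:Sum}
\sF_{Y\amalg Y'}=\sF_Y\oplus\sF_{Y'}.
\end{equation}
In particular, $T$ and $\Ob$ take disjoint unions to direct sums.

By definition $\tilde I_n=\deg^{\rho_n}[H_n]^\vir$, where $\rho_n$ is the orientation attached in \cite[Theorem 6.3]{LevineOST} to the spin structure $K_X\cong\sO(-1,-1,-1)^{\otimes2}$. The only feature of that construction that we use is its compatibility with disjoint unions. For disjoint $Y,Y'\in H_m(\R)$ and isomorphisms $f:T_Y\to\Ob_Y$, $f':T_{Y'}\to\Ob_{Y'}$, this says that
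\begin{equation}\label{eqn:Mult}
\sgn(f\oplus f')=\sgn f\cdot\sgn f'.
\end{equation}
The same property, phrased as concatenation of oriented bases, is taken from \cite{LevineOST} in \cite[\S3.1]{Viergever} and \cite{LV}. For us it serves only to fix the overall sign of $\rho_{2m}$; see Remark~\ref{rem:Sign}.

\section{Localization on the real locus}\label{sec:Loc}

Let $S$ be the real algebraic group $\SO(2)^r$. We write $H^*_{S,c}$ for $S(\R)$-equivariant cohomology with compact supports, that is, $H^*_c$ of the Borel construction formed with $r$ spheres of large odd dimension. It is a module over $H_S^*=H^*(BS(\R))=\Q[s_1,\ldots,s_r]$.

An oriented real representation $B$ has an equivariant Thom class $\theta_B$, which freely generates $H^*_{S,c}(B)$, and an Euler class $e(B)\in H^*_S$. For an oriented subrepresentation $B'$ of even codimension, we have
\begin{equation}\label{eqn:Thom}
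\theta_B|_{B'}=e(B/B')\cdot\theta_{B'}.
\end{equation}
The Euler class of a complex representation is the product of its weights. If $B^S=0$, then $B$ admits an invariant complex structure, so $\dim B$ is even and $e(B)\ne0$.

\begin{prop}\label{prop:Loc}
Let $(H,\phi,\rho)$ be as in \S\ref{subsec:Or}. Suppose that $S$ acts on $H$ with a linearized very ample line bundle, that $\phi$ is equivariant, and that $T_p^S=0$ for all $p\in H(\R)^S$. Then $H(\R)^S$ is finite, and
\[
\deg^\rho[H]^\vir=\sum_{p\in H(\R)^S}\frac{e(\Ob_p)}{e(T_p)},
\]
where $T_p$ and $\Ob_p$ are given compatible orientations.
\end{prop}

\begin{proof}
We first construct an equivariant chart. Embed $H$ in the projective space of a representation, and remove the zero locus of an invariant positive definite quadratic form. This leaves an invariant affine open $U$ with $U(\R)=H(\R)$. Embed $U$ in a representation $A$, and add trivial summands to make $d=\dim A$ divisible by $4$.

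Since $S$ is linearly reductive, equivariant vector bundles on $U$ are projective objects. Thus $\phi|_U$ is represented by an equivariant chain map from a two-term complex of such bundles to $[J/J^2\to\Omega_A|_U]$. Add a complex $[G\xrightarrow{=}G]$, where the bundle $G$ surjects onto $J/J^2$. As $h_0(\phi)$ is onto, the chain map is now onto in both degrees. Its kernel $[K_1\to K_0]$ has surjective differential, because $h_0(\phi)$ is injective and $h_1(\phi)$ is onto. Split $K_1\to K_0$ and divide by the resulting subcomplex $[K_0\xrightarrow{=}K_0]$. This gives an equivariant chart.

The group $S(\R)$ is connected, so it preserves the orientation of $V(\R)$. Hence $\theta_V$ and $\spe$ have equivariant versions. As $H^d_{S,c}(A(\R))=\Q\cdot\theta_A$ maps isomorphically to $H_c^d(A(\R))$, Lemma~\ref{lem:Real} gives the equivariant identity
\begin{equation}\label{eqn:Equiv}
\spe(\theta_V|_{C(\R)})=\deg^\rho[H]^\vir\cdot\theta_A.
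\end{equation}

We restrict this identity to the subspace $A_0=A^S$, oriented arbitrarily. The real points of the scheme $U_0=U\cap A_0$ are the points $p\in H(\R)^S$. The tangent space of $U_0$ at $p$ is $T_p^S=0$, so each $p$ is an isolated reduced point, and there are finitely many. Let $D_0\subset D$ be the deformation space of $U_0\subset A_0$. Then $D_0^+$ is a manifold with interior $A_0(\R)\times\R_{>0}$ and one boundary component $A_0(\R)$ for each $p$. This component has the collar $(v,t)\mapsto(p+tv,t)$, and is embedded in $V_p$ by $\delta_p$. The collar preserves orientation, so the map $\spe$ for $D_0^+$ sends the Thom class of each boundary component to $\theta_{A_0}$.

Connecting maps commute with restriction to the closed subspace $D_0^+\subset D^+$. Applying \eqref{eqn:Thom} to both sides of \eqref{eqn:Equiv}, we obtain
\[
\sum_pe(V_p/\delta_pA_0)=\deg^\rho[H]^\vir\cdot e(A/A_0).
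\]
Now \eqref{eqn:Four} gives an exact sequence
\[
0\to T_p\to A/A_0\to V_p/\delta_pA_0\to\Ob_p\to0
\]
of even-dimensional representations, and $e(A/A_0)\ne0$. Dividing by $e(A/A_0)$ proves the formula.
\end{proof}

\section{Conjugate pairs of subschemes}\label{sec:Pairs}

\subsection{The $S$-action on $\Hilb^n((\P^1)^3)$}\label{subsec:Action}
Let $S=\SO(2)^3\subset\SL_2^3$ act on $X$, and let $x,y,z$ be the coordinates on $\A^3\subset X$. The fixed points in $X(\C)$ are the eight points $(\pm i,\pm i,\pm i)$. Each is the origin of an invariant affine space, with coordinates $u_1=(x\mp i)/(x\pm i)$ and likewise $u_2,u_3$. These have the linearly independent weights $\pm2s_1,\pm2s_2,\pm2s_3$.

A fixed finite subscheme $Y\subset X_\C$ is therefore given by a monomial ideal $I$ at each of the eight points. A homomorphism $I\to\C[u_1,u_2,u_3]/I$ of weight zero sends each monomial of $I$ to a multiple of its own class, which is zero. Hence
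\begin{equation}\label{eqn:NoFixed}
T_Y^S=0.
\end{equation}

Let $P_\pm$ be the set of fixed finite subschemes supported on $\{x=\pm i\}$, including the empty one. Each fixed finite subscheme of $X_\C$ is uniquely a union $Y\amalg Y'$ with $Y\in P_+$ and $Y'\in P_-$. Conjugation exchanges $P_+$ and $P_-$, so the real ones are exactly the subschemes $Y\amalg\bar Y$ with $Y\in P_+$.

\subsection{Serre duality and the sign}
Let $\Omega=\{(x,y,z)\in\C^3\mid\operatorname{Im}x>0\}$, let $Y$ be a finite subscheme supported in $\Omega$, and put $Z=Y\amalg\bar Y$. By \eqref{eqn:Sum} we have $T_Z\otimes\C=T_Y\oplus T_{\bar Y}$, and conjugation exchanges the summands. Projection thus identifies $T_Z$ with the real vector space underlying $T_Y$, and likewise $\Ob_Z$ with $\Ob_Y$. All complex linear isomorphisms $T_Y\to\Ob_Y$ have the same sign as maps $T_Z\to\Ob_Z$. We denote it by $\sigma(Y)$.

\begin{prop}\label{prop:Sign}
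If $Y\in P_+$ has length $m$, then $\sigma(Y)=(-1)^m$.
\end{prop}

\begin{proof}
We first reduce to a single subscheme. By \eqref{eqn:Sum} in families, the pullback of $E_{2m}^\vee$ under $Y\mapsto Y\amalg\bar Y$ is the real complex underlying $E_m^\vee$. Its determinant has two continuous orientations, the complex one and the one given by $\rho_{2m}$, and $\sigma$ is their ratio. So $\sigma$ is locally constant on the space of length $m$ subschemes supported in $\Omega$.

A monomial ideal $I$ is the limit, as $\varepsilon\to0$, of the ideals of the finite sets $\{\varepsilon a\mid a\in\Z_{\ge0}^3,\ u^a\notin I\}$; this is Hartshorne's distraction \cite{Hartshorne}. Indeed, for $u^b\in I$, the polynomial $\prod_j\prod_{0\le l<b_j}(u_j-l\varepsilon)$ vanishes on this set and tends to $u^b$, and the colengths agree. The space of configurations of $m$ distinct points in $\Omega$ is connected. It therefore suffices to compute $\sigma$ on
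\[
Y_0=\{(i,j,0)\mid j=1,\ldots,m\}.
\]

For a real finite subscheme $Z\subset\A^3$, the form $dx\wedge dy\wedge dz$ identifies $\sF_Z\otimes K_X$ with $\sF_Z$. As $\sF_Z$ is self-dual, Serre duality gives a perfect pairing
\[
\langle\ ,\ \rangle:T_Z\times\Ob_Z\to\R.
\]
This pairing exists in families, commutes with extension to $\C$, and is an orthogonal sum with respect to \eqref{eqn:Sum}. Call $f:T_Z\to\Ob_Z$ \emph{definite} if $\langle v,fv\rangle>0$ for all $v\ne0$. The definite maps form a non-empty convex open set of isomorphisms, so they have a common sign $\eta(Z)$. For a local complete intersection of length $n$, the space $T_Z=\Hom(\sI_Z/\sI_Z^2,\sO_Z)$ has dimension $3n$. Along a path of such subschemes, $T$ and $\Ob$ are therefore vector bundles, and $\eta$ is constant.

Consider the path of complete intersections
\[
Z_\lambda=\Big\{x^2=\lambda,\ \ \prod_{j=1}^m(y-j)=0,\ \ z=0\Big\},\qquad-1\le\lambda\le1.
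\]
The subscheme $Z_1$ is the disjoint union of two real subschemes that are translates of each other, and so have the same $\eta$. A direct sum of definite maps is definite, so $\eta(Z_1)=1$ by \eqref{eqn:Mult}. Hence $\eta(Z_{-1})=1$.

Finally, $Z_{-1}=Y_0\amalg\bar Y_0$. Identify $T_{Y_0}$ and $\Ob_{Y_0}$ with $\C^{3m}$ by dual bases. The real pairing at $Z_{-1}$ becomes $\langle v,w\rangle=2\operatorname{Re}\sum_l v_lw_l$. Thus $v\mapsto\bar v$ is definite, and has sign $1$. Its real determinant is $(-1)^{3m}$, so the complex linear map $v\mapsto v$ has sign $(-1)^m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

For a fixed subscheme $Y\subset X_\C$ of length $|Y|$, we use the complex orientations to define
\[
w(Y)=\frac{e(\Ob_Y)}{e(T_Y)}\in\Q(s_1,s_2,s_3),\qquad G_\pm(q)=\sum_{Y\in P_\pm}w(Y)q^{|Y|}.
\]
The denominators are non-zero by \eqref{eqn:NoFixed}.

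\begin{proof}[Proof of Theorem~\ref{thm:Square}]
Since the fixed points are isolated and reduced, the localization formula of \cite{GP} says that $I_n$ is the sum of $w(Y)$ over all fixed $Y\subset X_\C$ of length $n$. By \eqref{eqn:Sum}, $w$ is multiplicative on disjoint unions, so $\sum_nI_nq^n=G_+(q)G_-(q)$. The weights at $\bar Y$ are the negatives of those at $Y$, and $\dim T_Y=\dim\Ob_Y$. Hence $w(\bar Y)=w(Y)$, and
\begin{equation}\label{eqn:Complex}
\sum_{n\ge0}I_nq^n=G_+(q)^2.
\end{equation}

By \eqref{eqn:NoFixed}, Proposition~\ref{prop:Loc} applies to each $H_n$. The real fixed points are the subschemes $Y\amalg\bar Y$ with $Y\in P_+$, with tangent and obstruction representations $T_Y$ and $\Ob_Y$. By Proposition~\ref{prop:Sign}, the complex orientations of these are compatible exactly when $|Y|$ is even. The contribution of $Y\amalg\bar Y$ is thus $(-1)^{|Y|}w(Y)$, and
\[
\sum_{n\ge0}\tilde I_nq^n=\sum_{Y\in P_+}(-1)^{|Y|}w(Y)q^{2|Y|}=G_+(-q^2).
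\]
Comparing with \eqref{eqn:Complex} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
In positive characteristic, $W(k)$ is a torsion group and there is nothing to prove. In characteristic zero, the invariants are obtained by base change from those over $\Q$. As $W(\Q)\otimes\Q\to W(\R)\otimes\Q$ is an isomorphism, we may take $k=\R$.

Let $h_1,h_2,h_3$ be the pullbacks of the point classes of the three factors. Then
\[
c_3(T_X\otimes K_X)=-8(h_1+h_2)(h_1+h_3)(h_2+h_3)=-16h_1h_2h_3.
\]
By \eqref{eqn:MNOP} and Theorem~\ref{thm:Square}, the square of $\sum_n\tilde I_nq^n$ is $M(q^2)^{-16}$. Since $\tilde I_0=1$, the series is $M(q^2)^{-8}$.
\end{proof}

\begin{rem}\label{rem:Sign}
We used \eqref{eqn:Mult} only to see that $\eta(Z_1)=1$. For an arbitrary orientation of $E_{2m}$, the same proof shows that the degree is $\eta(Z_1)$ times the coefficient of $q^{2m}$ in $M(q^2)^{-8}$. Some such normalization is unavoidable, as replacing $\rho$ by $-\rho$ changes the sign of the degree.
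\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop:Sign} takes place in $\A^3$. This suggests that the sign $\epsilon$ in \cite[Conjecture 2]{LV} should be $+1$ for every spin threefold, whereas the values for $\P^3$ in \cite{Viergever} correspond to $\epsilon=-1$. A possible source of the difference is that, for $\P^3$, the square root of $\det E_n$ at an $N$-fixed point can be a non-trivial character of $N$. We have not settled this point, and nothing above depends on it.
\end{rem}

\end{document}
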